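# Sharp sampling bounds for the modularity of a partially observed graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G_p$ be obtained from a graph $G$ by keeping each edge independently with probability $p$. McDiarmid and Skerman showed that the modularity of $G_p$ is unlikely to be much below that of $G$ when the expected number of edges is large, and is likely to be close to it when the expected average degree is large. In both theorems their upper and lower bounds on the sample size differ polynomially in the accuracy $\varepsilon$. We close both gaps. The first threshold is asymptotic to $\frac{23+16\sqrt2}{54}\,\varepsilon^{-2}\ln(1/\varepsilon)$. The second has order $\varepsilon^{-2}$, and at that order all partitions keep their scores simultaneously. We also determine, for every underlying graph and up to an absolute constant, the largest error in the score of a partition. This replaces the average-degree hypothesis by a weaker condition, which is necessary and sufficient for uniform approximation.

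## 1. Introduction

### Notation

Let $V$ be a set of $n$ vertices. Let $y$ be a nonnegative weight function on $\binom V2$, with total weight $|y|>0$. A graph is identified with the indicator of its edge set. Let $P_y$ be the symmetric matrix with zero diagonal and off-diagonal entries $y_{uv}/(2|y|)$, and put
$$\pi_y=P_y\mathbf 1,\qquad M_y=P_y-\pi_y\pi_y^{\mathsf T}.$$
If $y=0$, put $M_y=0$. The Newman–Girvan modularity score of a partition $\mathcal A$ of $V$, and the modularity of $y$, are
$$q_{\mathcal A}(y)=\sum_{A\in\mathcal A}\mathbf 1_A^{\mathsf T}M_y\mathbf 1_A,\qquad q^*(y)=\max_{\mathcal A}q_{\mathcal A}(y).$$
We write
$$\Delta(y,y')=\max_{\mathcal A}|q_{\mathcal A}(y)-q_{\mathcal A}(y')|,$$
so that $|q^*(y)-q^*(y')|\le\Delta(y,y')$. We study two thresholds.

* $c_1(\varepsilon,\delta)$ is the infimum of those $c$ such that $\mathbb P\big(q^*(G_p)\le q^*(G)-\varepsilon\big)\le\delta$ for all $G,p$ with $p\,e(G)\ge c$.
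* $c_2(\varepsilon)$ is the infimum of those $c$ such that $\mathbb P\big(|q^*(G_p)-q^*(G)|\ge\varepsilon\big)\le\varepsilon$ for all $G,p$ with $p\,e(G)\ge c\,v(G)$.

### Previous results

The main results of McDiarmid and Skerman [1, Theorems 1.1 and 1.2], with the accompanying examples, give
$$\Omega(\varepsilon^{-1}\ln\varepsilon^{-1})\le c_1(\varepsilon,\varepsilon)\le O(\varepsilon^{-3}\ln\varepsilon^{-1}),\qquad \Omega(\varepsilon^{-2})\le c_2(\varepsilon)\le O(\varepsilon^{-3}\ln\varepsilon^{-1}).$$
Their Theorem 1.2(b) adds that any partition $\mathcal A$ can then be amalgamated into a partition $\mathcal A'$ with $q_{\mathcal A'}(G)\ge q_{\mathcal A}(G_p)-\varepsilon$. To my knowledge these are the best known orders. See [2] for a recent survey.

More is known for $G=K_n$, which has modularity $0$. Rybarczyk and Sulkowska [3] proved that $q^*(G_{n,p})\le2.43/\sqrt{np}$ with high probability when $np\to\infty$ and $p=o(1)$. Using the work of Dembo, Montanari and Sen [4], they also obtained the lower bound $(P_*-o_d(1))/\sqrt d$ for large constant $d=np$, where $P_*\approx0.7632$. Hence
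$$c_2(\varepsilon)\ge(P_*^2/2-o(1))\,\varepsilon^{-2}.$$

For correlation clustering, whose objective is linear in the edge weights, it is known that $O(n/\varepsilon^2)$ samples suffice [5]. Modularity is not linear, because its null model is also estimated from the sample.

### New results

We work in a more general model, also considered in [1]. Given a nonzero $w:\binom V2\to[0,1]$, let $G_w$ contain each pair $e$ independently with probability $w_e$, and put $\mu=|w|$. If $w=p\mathbf 1_{E(G)}$, then $G_w=G_p$, $\mu=p\,e(G)$ and $q_{\mathcal A}(w)=q_{\mathcal A}(G)$.

Put
$$\kappa=\frac{23+16\sqrt2}{108}=0.42247\ldots$$
Let $\Phi$ be the standard normal distribution function, and define $z_\delta$ by $\Phi(-z_\delta)=\delta$.

**Theorem A.** For every $w$ and $0<\varepsilon\le1/3$,
$$\mathbb P\big(q^*(G_w)\le q^*(w)-\varepsilon\big)\le5\exp\Big(-\frac{\varepsilon^2\mu}{2\kappa+40\varepsilon}\Big).\tag{1}$$
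The constant $\kappa$ is best possible. As $\varepsilon\to0$, uniformly in $0<\delta\le1/3$,
$$c_1(\varepsilon,\delta)=(\kappa+o(1))\,z_\delta^2\,\varepsilon^{-2}.\tag{2}$$
In particular,
$$c_1(\varepsilon,\varepsilon)\sim\frac{23+16\sqrt2}{54}\,\varepsilon^{-2}\ln(1/\varepsilon).$$

**Theorem B.** For every $w$ and $0<\varepsilon\le1/3$,
$$\mathbb P\big(\Delta(G_w,w)\ge\varepsilon\big)\le5\cdot2^{n-1}\exp\Big(-\frac{\varepsilon^2\mu}{2+80\varepsilon}\Big).\tag{3}$$
This is at most $\varepsilon$ when $\mu/n\ge(2+80\varepsilon)(\ln2+\varepsilon)\varepsilon^{-2}$. Hence $c_2(\varepsilon)\le(2\ln2+o(1))\varepsilon^{-2}$, and so $c_2(\varepsilon)=\Theta(\varepsilon^{-2})$.

Since (3) covers all partitions, no amalgamation is needed in [1, Theorem 1.2(b)]: one may take $\mathcal A'=\mathcal A$. For $G=K_n$ and $np\to\infty$, (3) gives
$$q^*(G_{n,p})\le\frac{2\sqrt{\ln2}+o(1)}{\sqrt{np}}$$
with high probability. This lowers the constant $2.43$ of [3] to $1.67$.

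I do not determine the leading constant of $c_2$. For small $\varepsilon$, the bounds above place $\varepsilon^2c_2(\varepsilon)$ between $0.29$ and $1.39$.

The third theorem gives the order of the error for each individual underlying graph. Define
$$\nu=\sum_ew_e(1-w_e),\qquad\lambda_v=\sum_{e\ni v}w_e(1-w_e),\qquad\Psi=\frac1\mu\sum_v\min\{\lambda_v,\sqrt{\lambda_v}\}.$$

**Theorem C.** For every $w$ with $\nu\ge1$, with probability $1-O(\nu^{-1/2})$,
$$\Psi/70\le\Delta(G_w,w)\le7\Psi .$$
The implied constant is absolute.

**Corollary D.** Consider a sequence of pairs $(G,p)$ with $p\le1/2$ and $p\,e(G)\to\infty$.

1. $\Delta(G_p,G)\to0$ in probability if and only if, for every fixed $C$, the vertices of degree at most $C/p$ have total degree $o(e(G))$.
2. If $G$ is $d$-regular, then $q^*(G_p)-q^*(G)\to0$ in probability if and only if $\min\{1/(pd),\,1-q^*(G)\}\to0$.

The condition in part 1 can hold even when the expected average degree tends to $0$. For example, take $K_k$ together with $\lceil k^{3/2}\rceil$ isolated edges, and $p=k^{-3/4}$.

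### Methods and credit

The main new ingredient is a sharp variance inequality for optimal partitions (Lemma 4), together with a matching construction.

Three other ideas come from earlier work. The random merging of parts in Lemma 1 is due to Dinh and Thai [6]; we apply it to the difference of two modularity matrices. Linearising the score of a fixed partition is standard; see for example [7]. Comparing the $\infty\to1$ norm of a random matrix with the sum of its row norms follows Gittens and Tropp [8].

## 2. Preliminaries

We use the Chernoff bound, the Lindeberg central limit theorem and the following standard facts. See [9] for those without a separate reference.

* **Bernstein's inequality.** Let $\xi_i$ be independent and centred, with $|\xi_i|\le a$ and $\sum\mathbb E\xi_i^2\le v$. Then $\mathbb P(\sum\xi_i\ge t)\le\exp(-t^2/(2v+2at/3))$. For random vectors in Euclidean space, with norms in place of absolute values, $\mathbb P(\|\sum\xi_i\|_2\ge t)$ is at most twice this bound [10, Theorem 3.4].
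* **Efron–Stein.** If changing one edge changes a real or Euclidean-valued function $F$ by at most $c$, then $\mathbb E\|F(G_w)-\mathbb EF(G_w)\|_2^2\le c^2\nu$.
* **Sudakov–Fernique.** If finite centred Gaussian families satisfy $\mathbb E(g_s-g_t)^2\le\mathbb E(h_s-h_t)^2$ for all $s,t$, then $\mathbb E\max g_t\le\mathbb E\max h_t$.
* **Khintchine's inequality** [11]. For independent uniform signs $\tau_i$, we have $\mathbb E|\sum a_i\tau_i|\ge\|a\|_2/\sqrt2$.
* **Change of measure.** For every event $E$, we have $\mathbb Q(E)\ln(1/\mathbb P(E))\le\mathrm{KL}(\mathbb Q\|\mathbb P)+\ln2$.

For a matrix $D$, write $\|D\|=\max|\tau^{\mathsf T}D\tau'|$, where the maximum is over $\tau,\tau'\in\{\pm1\}^V$.

**Lemma 1.** Let $D=M_y-M_{y'}$. Then
$$\tfrac14\|D\|\le\Delta(y,y')\le\max_{\tau\in\{\pm1\}^V}|\tau^{\mathsf T}D\tau|=2\max_{|\mathcal B|\le2}|q_{\mathcal B}(y)-q_{\mathcal B}(y')|.$$

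*Proof.* Write $D[I]=\mathbf 1_I^{\mathsf T}D\mathbf 1_I$ and $\tau_I=2\mathbf 1_I-\mathbf 1$. Since $D\mathbf 1=0$, the score difference of the partition $\{I,V\setminus I\}$ is $2D[I]=\frac12\tau_I^{\mathsf T}D\tau_I$. This proves the equality, and shows that $|D[I]|\le\Delta/2$. The first inequality now follows from
$$\tau_I^{\mathsf T}D\tau_J=4\,\mathbf 1_I^{\mathsf T}D\mathbf 1_J=2\big(D[I\cup J]+D[I\cap J]-D[I\setminus J]-D[J\setminus I]\big).$$
For the second, give each part of $\mathcal A$ an independent uniform sign, and let $\tau_v$ be the sign of the part containing $v$. Then $\mathbb E\,\tau^{\mathsf T}D\tau=q_{\mathcal A}(y)-q_{\mathcal A}(y')$. ∎

### Linearising a fixed partition

Let $H=G_w$ have edge indicators $X_e$, and let $N=e(H)$. Fix a partition $\mathcal A=(A_i)$. Put $x_i=\sum_{v\in A_i}\pi_w(v)$, and let $b$ be the proportion of the weight of $w$ that lies between different parts. Then
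$$q_{\mathcal A}(w)=1-b-\|x\|_2^2.$$
For a pair $e$ with ends in $A_i$ and $A_j$, define
$$Y(e)=x_i+x_j+\mathbf 1_{i\ne j}\in[0,2],\qquad\chi_e=\tfrac12(\mathbf e_i+\mathbf e_j),$$
where the $\mathbf e_i$ are the standard basis vectors.

Choose $e$ with probability $w_e/\mu$. Then $\chi_e$ has mean $x$, and $Y$ has mean $\bar Y=b+2\|x\|_2^2$. Let $\sigma^2(w,\mathcal A)$ denote the variance of $Y$. Put
$$f=\bar Y-Y,\qquad L=\sum_eX_ef(e),\qquad Z=\sum_eX_e(\chi_e-x).$$
Both $L$ and $Z$ have mean zero. Moreover
$$|f|\le2,\qquad\|\chi_e-x\|_2\le\sqrt2,\qquad\sum_ew_e\|\chi_e-x\|_2^2\le\mu.$$

**Lemma 2.** If $N>0$, then
$$q_{\mathcal A}(H)-q_{\mathcal A}(w)=\frac LN-\frac{\|Z\|_2^2}{N^2}.\tag{4}$$
Consequently, along any sequence with $\mu\to\infty$,
$$\sqrt\mu\,\big(q_{\mathcal A}(H)-q_{\mathcal A}(w)\big)=L/\sqrt\mu+o_{\mathbb P}(1).\tag{5}$$

*Proof.* Let $\hat x,\hat b$ be the analogues of $x,b$ for $H$. Then $Z/N=\hat x-x$ and $L/N=b-\hat b+2\langle x,x-\hat x\rangle$. So the right side of (4) equals $b-\hat b+\|x\|_2^2-\|\hat x\|_2^2$, as required.

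For (5), use $\mathbb EL^2\le4\mu$, $\mathbb E\|Z\|_2^2\le\mu$, and $N/\mu\to1$ in probability. ∎

**Lemma 3.** Suppose $\sigma^2(w,\mathcal A)\le s$, where $1/4\le s\le1/2$. For $0<t\le1/3$,
$$\mathbb P\big(|q_{\mathcal A}(H)-q_{\mathcal A}(w)|\ge t\big)\le5\exp\Big(-\frac{t^2\mu}{2s+40t}\Big).$$

*Proof.* Define $a\in(0,1/8)$ by $a+16a^2=t$. Each of the two sums
$$\pm L-aN=\sum_eX_e(\pm f(e)-a)$$
has mean $-a\mu$ and variance at most $(s+a^2)\mu$. Its centred summands are bounded by $2+a$. By Bernstein's inequality, each sum is nonnegative with probability at most
$$\beta:=\exp\Big(-\frac{a^2\mu}{2s+2a}\Big).$$
Since $s\ge1/4$, we have $e^{-2a^2\mu}\le\beta$. The Chernoff and vector Bernstein bounds therefore give
$$\mathbb P(N\le3\mu/4)\le e^{-\mu/32}\le\beta,\qquad\mathbb P(\|Z\|_2\ge3a\mu)\le2\exp\Big(-\frac{9a^2\mu}{2+2\sqrt2\,a}\Big)\le2\beta.$$
Outside these four events, the absolute value of (4) is less than $a+16a^2=t$. Finally,
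$$\frac{t^2}{a^2}(2s+2a)=(1+16a)^2(2s+2a)\le2s(1+32t)+6t\le2s+40t.\qquad∎$$

## 3. The variance inequality

**Lemma 4.**

(a) If $\mathcal A$ has at most two parts, then $\sigma^2(w,\mathcal A)\le1/4$.

(b) If $q_{\mathcal A}(w)=q^*(w)$, then $\sigma^2(w,\mathcal A)\le\kappa$.

*Proof.* (a) Allow the second part to be empty, and put $t=x_1-x_2$. The variable $Y-1$ takes the values $t,-t,1$ with probabilities $x_1-b/2$, $x_2-b/2$ and $b$. Its mean is $m=t^2+b$. Its second moment is $t^2(1-b)+b\le m$. So its variance is at most $m-m^2\le1/4$.

(b) For $i<j$, let $b_{ij}$ be the proportion of the weight lying between $A_i$ and $A_j$. Merging these two parts changes the score by $b_{ij}-2x_ix_j$. By optimality,
$$0\le b_{ij}\le2x_ix_j.\tag{6}$$

*Step 1: reduction to pairs of parts.* The proportion of the weight inside $A_i$ is $x_i-\frac12\sum_{j\ne i}b_{ij}$, where $b_{ji}=b_{ij}$. Hence
$$\mathbb EY^2=4\sum_ix_i^3+\sum_{i<j}b_{ij}\big[1+2(x_i+x_j)-(x_i-x_j)^2\big].$$
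Let $r=\|x\|_2\in(0,1]$. Since $r-x_i=\sum_{j\ne i}x_j^2/(r+x_i)$,
$$r^3-\sum_ix_i^3=\sum_ix_i^2(r-x_i)=\sum_{i<j}x_i^2x_j^2\Big(\frac1{r+x_i}+\frac1{r+x_j}\Big).$$
By (6), $4x_i^2x_j^2\ge2x_ix_jb_{ij}$. Therefore
$$\mathbb EY^2\le4r^3+\sum_{i<j}b_{ij}\big[1+h(x_i,x_j)\big],\tag{7}$$
where
$$h(s,t)=2(s+t)-(s-t)^2-\frac{2st}{r+s}-\frac{2st}{r+t}.$$

*Step 2: maximising $h$.* Each point $(x_i,x_j)$ lies in the quarter disc $s,t\ge0$, $s^2+t^2\le r^2$. On this region,
$$(\partial_s+\partial_t)\frac{st}{r+s}=\frac{rt}{(r+s)^2}+\frac s{r+s}\le\frac{s+t}{r+s}\le1.$$
The same holds with $s$ and $t$ exchanged, so $(\partial_s+\partial_t)h\ge0$. Thus the maximum of $h$ is attained on the arc $s^2+t^2=r^2$.

On the arc, put $\omega=(s+t)/r\in[1,\sqrt2]$. Then $2st=r^2(\omega^2-1)$ and $(r+s)(r+t)=r^2(1+\omega)^2/2$. Substituting gives
$$h=\frac{4r}{1+\omega}-r^2(2-\omega^2).$$
This is convex in $\omega$, so it is largest at an endpoint. Hence
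$$h\le h_*:=\max\{2r-r^2,\ 4(\sqrt2-1)r\}.$$

*Step 3: one variable.* By (7) and $\bar Y=2r^2+b$,
$$\sigma^2\le4r^3(1-r)+b(1+h_*-4r^2)-b^2\le4r^3(1-r)+\tfrac14\big((1+h_*-4r^2)_+\big)^2.$$
It therefore suffices to bound $T=4r^3(1-r)+\frac14(g_+)^2$ on $[0,1]$ for each of
$$g=1+2r-5r^2\qquad\text{and}\qquad g=1+4(\sqrt2-1)r-4r^2.$$
We have $T(0)=1/4$. Wherever $g\le0$, which includes $r=1$, we have $T=4r^3(1-r)\le27/64<\kappa$. It remains to check the interior local maxima at which $g>0$.

For the first $g$, we have $T'=(1-3r)(1-3r^2)$. The only such maximum is $T(1/3)=11/27<\kappa$.

For the second $g$,
$$T'=(36-24\sqrt2)(r-r_*)(r-1/\sqrt2),\qquad r_*=\frac{2+\sqrt2}6<\frac1{\sqrt2}.$$
The only such maximum is at $r_*$. There $g=2r_*^2$, so $T(r_*)=4r_*^3-3r_*^4=\kappa$. ∎

## 4. Theorem B and the upper bounds in Theorem A

**Proof of Theorem B.** By Lemma 1, if $\Delta(H,w)\ge\varepsilon$, then one of the $2^{n-1}$ partitions with at most two parts has error at least $\varepsilon/2$. By Lemma 4(a), Lemma 3 applies to each of them with $s=1/4$ and $t=\varepsilon/2$. A union bound gives (3).

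Under the stated condition on $\mu/n$, the right side of (3) is at most $\frac52e^{-\varepsilon n}$. Since $\mu\le n^2/2$, that condition also forces $n\ge2\varepsilon^{-2}$. The probability is thus at most $\frac52e^{-2/\varepsilon}\le\varepsilon$. ∎

**Proof of (1).** Apply Lemma 3 with $s=\kappa$ to an optimal partition of $w$. This is allowed by Lemma 4(b). ∎

To prove (2) uniformly in $\delta$, it suffices by compactness to treat sequences with $\varepsilon\to0$ and $\delta\to\delta_0\in[0,1/3]$. Recall that $z_\delta^2\sim2\ln(1/\delta)$ as $\delta\to0$.

**Upper bound in (2).** If $\delta_0=0$, then (1) gives
$$c_1\le(2\kappa+40\varepsilon)\varepsilon^{-2}\ln(5/\delta)\sim\kappa z_\delta^2\varepsilon^{-2}.$$

Now let $\delta_0>0$ and fix $\gamma>\kappa$. Suppose that, along a subsequence, there are pairs $(G,p)$ with $\mu\ge\gamma z_\delta^2\varepsilon^{-2}$ and $\mathbb P(q^*(G_p)\le q^*(G)-\varepsilon)>\delta$. Then $\mu\to\infty$.

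Take $\mathcal A$ optimal for $G$. The variable $L/\sqrt\mu$ has variance at most $\kappa$, and its independent centred summands are $O(\mu^{-1/2})$. Along a further subsequence it converges in distribution to a centred normal variable, possibly degenerate, of variance at most $\kappa$. By (5),
$$\limsup\mathbb P\big(q^*(G_p)\le q^*(G)-\varepsilon\big)\le\Phi\big(-z_{\delta_0}\sqrt{\gamma/\kappa}\big)<\delta_0.$$
This is a contradiction. ∎

## 5. The lower bound in Theorem A

We need graphs whose optimal partition has variance close to $\kappa$ and remains exactly optimal after sampling.

Fix $\ell\ge2$ and a symmetric nonnegative $\ell\times\ell$ matrix $B$ whose entries sum to $1$. Let $x=B\mathbf 1$ and $K=B-xx^{\mathsf T}$. Call $B$ *admissible* if $K_{ij}<0$ for all $i\ne j$. Since $K\mathbf 1=0$, this implies $K_{ii}>0$. Let $\sigma_B^2$ be the variance of $x_i+x_j+\mathbf 1_{i\ne j}$ when $(i,j)$ has distribution $B$.

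**Lemma 5.** There are admissible matrices $B$ with $\sigma_B^2$ arbitrarily close to $\kappa$.

*Proof.* Let $a=(1+\sqrt2)/6$ and $\ell\ge3$. Set
$$B_{12}=B_{21}=(1-1/\ell)a^2,\qquad B_{11}=B_{22}=a-B_{12},\qquad B_{ii}=\frac{1-2a}{\ell-2}\quad(i\ge3),$$
and let all other entries be $0$. This matrix is admissible.

As $\ell\to\infty$, the bounded variable defining $\sigma_B^2$ converges in distribution. The limit takes the values $1+2a$, $2a$ and $0$ with probabilities $2a^2$, $2a-2a^2$ and $1-2a$. Using $36a^2=12a+1$, its variance is
$$2a^2+16a^3-36a^4=a^2(1+4a)=\kappa.\qquad∎$$

Fix an admissible $B$. Let $\mathcal U=(U_1,\dots,U_\ell)$ partition $V$ into sets of size $k$, where $k\to\infty$. Define $y_{uv}=B_{ij}$ for distinct $u\in U_i$ and $v\in U_j$. For fixed $p\in(0,1]$, call a sequence of graphs $H$ on these vertex sets *$p$-typical* if both of the following hold:

* $\Delta(H,y)=o(1)$;
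* each $v\in U_i$ has $pB_{ij}k+o(k)$ neighbours in $U_j$, uniformly in $v,i,j$.

**Lemma 6.** If $H$ is $p$-typical, then $\mathcal U$ is its unique optimal partition for all large $k$.

*Proof.* Let $i(v)$ denote the index of the block containing $v$. The first condition gives, uniformly in $\mathcal A$,
$$q_{\mathcal A}(H)=k^{-2}\sum_{A\in\mathcal A}\sum_{u,v\in A}K_{i(u)i(v)}+o(1).$$
No entry of $K$ is zero, and $\mathcal U$ collects exactly the positive terms. So an optimal partition $\mathcal A$ of $H$ disagrees with $\mathcal U$ on only $o(k^2)$ pairs.

Each $U_i$ therefore contains a vertex lying in only $o(k)$ such pairs. The part $A_i\in\mathcal A$ containing that vertex satisfies $|A_i\triangle U_i|=o(k)$. All remaining parts have total size $o(k)$.

By the second condition, every entry of $M_H$ is $O(k^{-2})$, and for $v\in U_i$,
$$\sum_{u\in U_j}M_H(u,v)=\frac{K_{ij}+o(1)}k.$$
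Suppose $v\in U_i$ lies in a part $A\ne A_i$. Moving $v$ to $A_i$ changes the score by
$$2\sum_{u\in A_i}M_H(u,v)-2\sum_{u\in A\setminus\{v\}}M_H(u,v).$$
The first sum is $(K_{ii}+o(1))/k$. The second is at most $o(1/k)$, because either $A=A_j$ for some $j\ne i$, or $|A|=o(k)$. The change is positive, which contradicts optimality. Hence $U_i\subseteq A_i$ for every $i$, and $\mathcal A=\mathcal U$. ∎

By (3) with $\varepsilon=k^{-1/4}$, and Chernoff bounds for the degrees, $G_y$ is $1$-typical with probability tending to $1$. Fix a deterministic $1$-typical sequence $G=G^{(k)}$. Then
$$e(G)\sim k^2/2,\qquad\sigma^2:=\sigma^2(G,\mathcal U)\to\sigma_B^2,$$
and $q^*(G)=q_{\mathcal U}(G)$ for large $k$. Define $f$ and $L$ using $(G,\mathcal U)$.

Fix $p\in(0,1)$ and put $\mu=p\,e(G)$. For $0\le\theta=o(1)$, let $\mathbb P_\theta$ be the law of the graph $H$ that keeps each edge $e$ of $G$ independently with probability
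$$w^\theta_e=p\,(1-\theta f(e)).$$
Thus $\mathbb P_0$ is the law of $G_p$.

The matrices $M_{w^\theta}$ and $M_G$ differ by $O(\theta)$ in entrywise $\ell^1$ norm, so $\Delta(w^\theta,G)=o(1)$. By (3) and Chernoff bounds again, $H$ is $p$-typical with probability tending to $1$. Lemma 6 gives
$$\mathbb P_\theta\big(q^*(H)=q_{\mathcal U}(H)\big)\to1.\tag{8}$$

**Lower bound in (2).** Fix $0<\gamma<\kappa$. By Lemma 5, we can choose $B$, $p$ and $\rho>1$ such that
$$\rho^2\gamma<s:=(1-p)\sigma_B^2.$$
Choose $k$ so that $\mu\sim\gamma z_\delta^2\varepsilon^{-2}$. Let $E$ be the event that $q^*(H)\le q^*(G)-\varepsilon$. It suffices to show that eventually $\mathbb P_0(E)>\delta$, since then $c_1(\varepsilon,\delta)\ge\mu$.

*Case $\delta_0>0$.* Under $\mathbb P_0$, the variable $L/\sqrt\mu$ converges to a centred normal variable of variance $s$. By (5) and (8),
$$\mathbb P_0(E)\to\Phi\big(-z_{\delta_0}\sqrt{\gamma/s}\big)>\delta_0.$$

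*Case $\delta_0=0$.* Here $\varepsilon^2\mu\to\infty$. Take $\theta=\rho\varepsilon/\sigma^2$. Under $\mathbb P_\theta$, the variables $L$ and $N$ have means $-\rho\varepsilon\mu$ and $\mu$, and variances $O(\mu)$. So $L/N<-\varepsilon$ with probability tending to $1$. The deterministic identity (4), together with (8), gives $\mathbb P_\theta(E)\to1$.

For fixed $p$ and $t\to0$, the relative entropy of $\mathrm{Bernoulli}(p(1+t))$ with respect to $\mathrm{Bernoulli}(p)$ is $(1+O(t))\,pt^2/(2(1-p))$. Summing over the edges,
$$\mathrm{KL}(\mathbb P_\theta\|\mathbb P_0)\sim\frac{\theta^2\sigma^2\mu}{2(1-p)}\sim\frac{\rho^2\varepsilon^2\mu}{2s}\sim\frac{\rho^2\gamma}s\ln\frac1\delta.$$
Since $\rho^2\gamma/s<1$, the change of measure inequality gives $\ln(1/\mathbb P_0(E))<\ln(1/\delta)$ eventually. This completes the proof of Theorem A. ∎

## 6. Proof of Theorem C

Put $\psi(\lambda)=\min\{\lambda,\sqrt\lambda\}$ and $S=\sum_v\psi(\lambda_v)=\mu\Psi$. Let $\Xi$ be the symmetric matrix with zero diagonal and entries $\xi_e=X_e-w_e$. Write $\Xi_v$ for its row $v$, and put $\eta=\Xi\mathbf 1$.

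### Step 1: the size of $S$

We claim that
$$\tfrac12\nu^{3/4}\le S\le2\mu.\tag{9}$$
The upper bound follows from $\sum_v\lambda_v=2\nu\le2\mu$.

For the lower bound, note that at most $2\sqrt\nu$ vertices have $\lambda_v>\sqrt\nu$. They span at most $2\nu$ pairs, each of which contributes at most $1/4$ to $\nu$. So the other vertices satisfy $\sum\lambda_v\ge\nu/2$. Each of those vertices has $\psi(\lambda_v)\ge\nu^{-1/4}\lambda_v$. This proves (9).

### Step 2: deterministic bounds

Assume $N>0$ and put $\bar\pi=(\pi_H+\pi_w)/2$. For a symmetric matrix $Q$, define
$$\Gamma(Q)=Q-(Q\mathbf 1)\bar\pi^{\mathsf T}-\bar\pi(Q\mathbf 1)^{\mathsf T}.$$
Direct expansion gives
$$D:=M_H-M_w=\Gamma(P_H-P_w),\qquad2N(P_H-P_w)=\Xi-2(N-\mu)P_w.$$
Since $\|\Gamma(P_w)\|\le3$,
$$\|2ND-\Gamma(\Xi)\|\le6|N-\mu|.\tag{10}$$
Define
$$R^+=\max_{\tau\in\{\pm1\}^V}|\tau^{\mathsf T}\Xi\tau|+2\|\eta\|_1,\qquad R^-=\sum_v\Big(\|\Xi_v\|_2-\frac{|\eta_v|}{\sqrt2}\Big)_+ .$$
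Write $\Delta=\Delta(H,w)$. Lemma 1 and (10) give
$$2N\Delta\le R^++6|N-\mu|.\tag{11}$$

There are no loops, so every entry of the probability vector $\bar\pi$ is at most $1/2$. Hence $\|\bar\pi\|_2\le1/\sqrt2$. Row $v$ of $\Gamma(\Xi)$ is $\Xi_v-\eta_v\bar\pi-\bar\pi_v\eta$, so its Euclidean norm is at least
$$\big(\|\Xi_v\|_2-|\eta_v|/\sqrt2\big)_+-\bar\pi_v\|\eta\|_2.$$
For a uniformly random sign vector $\tau$, Khintchine's inequality yields
$$\|\Gamma(\Xi)\|\ge\mathbb E_\tau\|\Gamma(\Xi)\tau\|_1\ge\frac{R^--\|\eta\|_2}{\sqrt2}.$$
By Lemma 1 and (10),
$$8N\Delta\ge\frac{R^--\|\eta\|_2}{\sqrt2}-6|N-\mu|.\tag{12}$$

### Step 3: $\mathbb ER^+\le12S$

Let $F(a)=\max_\tau\sum_{\{u,v\}}a_{uv}\tau_u\tau_v$. This function is convex and positively homogeneous. It is nonnegative, as averaging over $\tau$ shows. Hence
$$\max_\tau|\tau^{\mathsf T}\Xi\tau|\le2F(\xi)+2F(-\xi).$$

Let $X'$ be an independent copy of $X$. Put $\zeta_e=|X_e-X'_e|$ and $m_v=\sum_{e\ni v}\zeta_e$. The variable $m_v$ is a nonnegative integer with mean $2\lambda_v$, so
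$$\mathbb E\sqrt{m_v}\le\min\{2\lambda_v,\sqrt{2\lambda_v}\}\le2\psi(\lambda_v).$$

Let $g_e$ and $g_v$ be independent standard Gaussian variables. Given $\zeta$, the nonzero differences $X_e-X'_e$ are independent uniform signs. Two applications of Jensen's inequality give
$$\mathbb EF(\pm\xi)\le\mathbb EF(X-X')\le\sqrt{\pi/2}\;\mathbb EF\big((g_e\zeta_e)_e\big).$$
For any sign vectors $\tau,\tau'$,
$$\sum_{\{u,v\}}\zeta_{uv}(\tau_u\tau_v-\tau'_u\tau'_v)^2\le\sum_vm_v(\tau_v-\tau'_v)^2.$$
Conditionally on $\zeta$, apply Sudakov–Fernique with the comparison family $\sum_vg_v\sqrt{m_v}\,\tau_v$. Its expected maximum is $\sqrt{2/\pi}\sum_v\sqrt{m_v}$. Thus
$$\mathbb EF(\pm\xi)\le\sum_v\mathbb E\sqrt{m_v}\le2S.$$
Similarly,
$$\mathbb E|\eta_v|\le\mathbb E\Big|\sum_{e\ni v}(X_e-X'_e)\Big|\le\mathbb E\sqrt{m_v},$$
so $\mathbb E\|\eta\|_1\le2S$. Altogether, $\mathbb ER^+\le12S$.

### Step 4: $\mathbb ER^-\ge S/(4\sqrt2)$

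Fix $v$ with $\lambda=\lambda_v>0$. Put $a=\|\Xi_v\|_2$ and $c=|\eta_v|/\sqrt2$. By independence and $|\xi_e|\le1$,
$$\mathbb Ea^2=\lambda,\qquad\mathbb Ec^2=\lambda/2,\qquad\mathbb Ea^4\le\lambda^2+\lambda.$$
Also $(a-c)_+(a+c)^3\le\frac{27}{16}a^4\le2a^4$. Hölder's inequality gives
$$\frac\lambda2\le\mathbb E\big[(a-c)_+(a+c)\big]\le\big(\mathbb E(a-c)_+\big)^{2/3}\big(2\lambda^2+2\lambda\big)^{1/3}.$$
Therefore
$$\mathbb E(a-c)_+\ge\frac\lambda{4\sqrt{1+\lambda}}\ge\frac{\psi(\lambda)}{4\sqrt2}.$$
Summing over $v$ proves the claim.

### Step 5: concentration

Changing one edge changes each of $R^+$ and $R^-$ by at most $6$. By Efron–Stein, both have variance at most $36\nu$. Also $\operatorname{Var}N=\nu$ and $\mathbb E\|\eta\|_2^2=2\nu$.

By Chebyshev's inequality and (9), with probability $1-O(\nu/S^2)=1-O(\nu^{-1/2})$, all four quantities
$$|R^+-\mathbb ER^+|,\qquad|R^--\mathbb ER^-|,\qquad|N-\mu|,\qquad\|\eta\|_2$$
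are at most $S/1000$.

On this event, (9) gives $0.998\mu\le N\le1.002\mu$. Inequalities (11) and (12) then give $2N\Delta\le12.007\,S$ and $8N\Delta\ge0.117\,S$. Hence $\Psi/70\le\Delta\le7\Psi$. ∎

## 7. Proof of Corollary D

**Part 1.** Here $\nu\to\infty$ and $pd_v/2\le\lambda_v\le pd_v$. So $\Psi$ is within absolute constant factors of
$$\sum_{v:\,d_v>0}\frac{d_v}{2e(G)}\min\{1,(pd_v)^{-1/2}\}.$$
This weighted average tends to $0$ exactly under the stated condition. Apply Theorem C.

**Part 2.** Suppose the minimum tends to $0$. Passing to subsequences, we may assume that $pd\to\infty$ or that $q^*(G)\to1$. In the first case use part 1. In the second use (1) and $q^*(G_p)\le1$.

Otherwise, pass to a subsequence on which $pd\le C$ and $1-q^*(G)\ge1/C$ for some constant $C$. A retained edge is isolated in $H=G_p$ with probability
$$\alpha=(1-p)^{2d-2}\ge16^{-C}.$$
Let $H'$ be $H$ with its isolated edges removed. Each edge of $G$ lies in $H'$ with probability $(1-\alpha)p$.

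Let $\mathcal A$ be optimal for $G$, with $b$ and $x$ as in Section 2. Changing one edge of $H$ changes at most three edges of $H'$. By Efron–Stein, $H'$ has $(1-\alpha)b\mu+O_{\mathbb P}(\sqrt\mu)$ edges between the parts of $\mathcal A$. Likewise, the vector of degree sums of the parts in $H'$ is within Euclidean distance $O_{\mathbb P}(\sqrt\mu)$ of $2(1-\alpha)\mu x$.

Form $\mathcal A'$ from $\mathcal A$ by making each isolated edge of $H$ a separate part. These new parts contribute at most $1/N$ to the quadratic term of the score. Hence
$$1-q_{\mathcal A'}(H)=(1-\alpha)b+(1-\alpha)^2\|x\|_2^2+o_{\mathbb P}(1)\le(1-\alpha)\big(1-q^*(G)\big)+o_{\mathbb P}(1).$$
It follows that $q^*(G_p)-q^*(G)\ge16^{-C}/C-o_{\mathbb P}(1)$, so the difference does not tend to $0$. ∎
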